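\documentclass[a4paper,reqno,11pt,oneside]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\def\R{{\mathbb{R}}}
\def\sphere{{\mathbb{S}^{N-1}}}
\def\cone{{\Sigma_D}}
\def\OD{{\Omega_D}}
\def\haus{{\mathcal{H}^{N-1}}}
\def\m{{\mathfrak{m}}}
\def\J{{\mathcal{J}}}
\def\E{{\mathcal{E}}}
\def\one{{\mathbf{1}}}
\DeclareMathOperator{\Ent}{Ent}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\step}[2]{\par\medskip\noindent\emph{Step #1: #2.}}

\begin{document}

\title[Optimality of the spherical sector in arbitrary cones]{Optimality of the spherical sector for the first eigenvalue of the Laplacian in arbitrary cones}
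\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study in which cones of $\R^N$ the spherical sector minimizes the first mixed eigenvalue of the Laplacian among sets of given measure. The answer is governed by a logarithmic Sobolev constant $\mu_*$ of the spherical domain that spans the cone. The sector is the unique minimizer if $\mu_*>b_N$, and it is not a minimizer if $\mu_*<a_N$, where both $a_N$ and $b_N$ are asymptotic to $N-1$. No convexity, regularity or isoperimetric inequality is assumed. The first nonzero Neumann eigenvalue, which had been proposed for this role, decides local minimality but not global minimality. We also show that the sharp isoperimetric, Saint-Venant and Faber--Krahn inequalities hold in three strictly increasing classes of cones, and that the sector and a non-radial solution of the associated overdetermined problem can be minimizers in the same cone.
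\end{abstract}

\maketitle

\section{Introduction}

Given $N\ge3$ and a domain (a connected open set) $D\subset\sphere$, consider the cone
\[
\cone\coloneqq\{r\theta\ :\ r>0,\ \theta\in D\}.
\]
For $\Omega\subset\cone$, let $\lambda_1(\Omega)$ be the first eigenvalue of $-\Delta$ with a Dirichlet condition on $\Gamma_{0,\Omega}\coloneqq\partial\Omega\cap\cone$ and a Neumann condition on the remaining part $\Gamma_\Omega$ of $\partial\Omega$. We are concerned with the problem
\begin{equation}\label{eq:min}
\inf\{\lambda_1(\Omega)\ :\ \Omega\subset\cone\text{ quasi-open},\ |\Omega|=m\},
\end{equation}
whose optimality condition is the relative overdetermined problem
\begin{equation}\label{eq:over}
\left\{\begin{array}{rcll}
-\Delta u&=&\lambda_1(\Omega)u&\quad\text{in }\Omega,\\
u&=&0&\quad\text{on }\Gamma_{0,\Omega},\\
\partial_\nu u&=&\text{constant}&\quad\text{on }\Gamma_{0,\Omega},\\
\partial_\nu u&=&0&\quad\text{on }\Gamma_\Omega\setminus\{O\}.
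\end{array}\right.
\end{equation}
The spherical sector $\OD\coloneqq\cone\cap B_1(O)$ solves \eqref{eq:over} in every cone. Our goal is to determine when it solves \eqref{eq:min}, that is, in which cones the Faber--Krahn inequality holds.

Let us recall what is known. Sectors solve the relative isoperimetric problem in convex cones \cite{LP}, in almost convex cones \cite{BF,PT21}, and when $D$ satisfies an isoperimetric inequality of L\'evy--Gromov type \cite{Mo}. Symmetrization then gives the Faber--Krahn inequality, as well as the Saint-Venant inequality for the torsional rigidity; see \cite{LPT,PT21,BS}. As far as we know, these two inequalities have only been obtained in cones where the sector is isoperimetric.

In the opposite direction, let $\mu_1(D)$ be the first nonzero Neumann eigenvalue of $D$. Iacopetti, Pacella and Weth \cite{IPW} proved that the sector is unstable for the perimeter and for the torsion if $\mu_1(D)<N-1$. Afonso \cite{A} proved the same for $\lambda_1$, showed that the second variation is positive if $\mu_1(D)>N-1$, and obtained minimizers for \eqref{eq:min} whenever $D$ is smooth and
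\begin{equation}\label{eq:half}
\haus(D)<\tfrac12\haus(\sphere).
\end{equation}
The same threshold appears in \cite{AIP,CPP,APPP}. This led to the suggestion, in the introduction of \cite{A}, that $\mu_1(D)$ is the parameter which should replace convexity. It is further asked in \cite[Remark 6.6]{A} whether minimizers are unique, and whether the three shape functionals have the same minimizers and critical shapes.

We show that the right parameter for \eqref{eq:min} is a nonlinear counterpart of $\mu_1(D)$. Let $\sigma$ be the area measure of $D$, normalized by $\sigma(D)=1$. We define $\mu_*(D)$ as the largest $\mu\ge0$ such that
\begin{equation}\label{eq:mustar}
\int_D|\nabla v|^2\,d\sigma\ \ge\ \mu\,\frac{N-1}{4}\left[\exp\left(\frac2{N-1}\int_Dv^2\log v^2\,d\sigma\right)-1\right]
\end{equation}
for all $v\in H^1(D)$ with $\int_Dv^2\,d\sigma=1$. This is a logarithmic Sobolev inequality in its dimensional, or entropy--energy, form (see \cite[Chapter 6]{BGL}). Linearizing at $v\equiv1$ gives $\mu_*(D)\le\mu_1(D)$.

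Our results are the following. Precise statements are given in the corresponding sections.

\begin{enumerate}[label=\roman*)]
\item Theorem \ref{thm:main} is the main result. There are constants $0<a_N\le b_N$ with
\[
\frac{a_N}{N-1}\to1,\qquad\frac{b_N}{N-1}\to1\qquad\text{as }N\to\infty,
\]
such that, for \emph{every} domain $D$, the sector is the unique minimizer for \eqref{eq:min} if $\mu_*(D)>b_N$, and is not a minimizer if $\mu_*(D)<a_N$.

\item In Theorem \ref{thm:torsion} and Corollary \ref{cor:all}, we obtain the same criterion, up to an absolute factor, for the Saint-Venant inequality. We deduce that it is sufficient for all the sharp Sobolev inequalities, the critical one included. These results are out of reach of symmetrization: by Proposition \ref{prop:sieve}, they apply to cones in which the isoperimetric inequality fails by an arbitrarily large factor.

\item Theorem \ref{thm:local} identifies the role of $\mu_1(D)$. If $\mu_1(D)>N-1$, the sector is a strict minimizer among all quasi-open sets that are close to it in measure.

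\item In Theorems \ref{thm:order} and \ref{thm:strict}, we order the best constants of the three problems, and show that the order is strict as soon as symmetry is broken. By Proposition \ref{prop:critical}, under \eqref{eq:half} a non-radial isoperimetric set is never a classical critical shape for the torsion.

\item Theorem \ref{thm:family} provides a family of smooth cones, with $\mu_1(D)$ as large as we wish, along which the sector loses its optimality for the perimeter, the torsion and the eigenvalue at three different times. At the last of them, \eqref{eq:min} has both a radial and a non-radial minimizer.
\end{enumerate}
In particular, the three questions from \cite{A} recalled above have negative answers. We stress that the criterion in i) is sharp only asymptotically. For fixed $N$ it leaves undecided the interval $[a_N,b_N]$, which is wide in low dimensions.

The idea behind i) and ii) is to apply the classical inequality on each ray of the cone. The loss caused by an uneven distribution of mass among the rays is an entropy on $D$, and by \eqref{eq:mustar} it is paid for by the angular part of the gradient. A reduction to rays was used for the Caffarelli--Kohn--Nirenberg inequalities by Dolbeault, Esteban and Loss \cite{DEL}. The necessary condition uses a smooth version of the truncation method of \cite{BCLS}. The non-strict inequalities in iv) are essentially a rereading of the arguments of Talenti \cite{T} and Kohler-Jobin \cite{KJ,Br}; what we add is the analysis of equality. On manifolds, and without sharp constants, it is known that Faber--Krahn inequalities do not imply isoperimetric ones \cite{CL}.

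The paper is structured as follows. Section \ref{sec:prelim} contains notation and preliminary facts. The criterion for global minimality is proved in Section \ref{sec:global}. The three problems are compared in Section \ref{sec:compare}, and Section \ref{sec:local} deals with local minimality. In Section \ref{sec:over} we draw the consequences for the overdetermined problem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $n\coloneqq N-1$, $x=r\theta$, and $u_\theta(r)\coloneqq u(r\theta)$. On $\cone$ we use the measure $d\m\coloneqq r^n\,dr\,d\sigma$, which is the Lebesgue measure divided by $\haus(D)$. Thus $\m(\OD)=1/N$. The relative perimeter $P$ is divided by the same constant. Unless otherwise indicated, integrals and norms are taken with respect to $\m$ on $\cone$ and to $\sigma$ on $D$, and $B_R$ stands for $\cone\cap B_R(O)$. A \emph{sector} is any of the sets $B_R$. Uniqueness of sets is understood up to null sets.

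We split the Dirichlet integral as
\[
\int|\nabla u|^2=\int u_r^2+Q(u),\qquad Q(u)\coloneqq\int r^{-2}|\nabla_\theta u|^2,
\]
and write $Q(u;A)$ when the last integral is restricted to $A$. If $u\in H^1(\cone)$, then $\theta\mapsto u_\theta$ is an $H^1$ map from $D$ into $X_R\coloneqq L^2((0,R),r^ndr)$. Hence, for any $L$-Lipschitz function $\Phi$ on $X_R$,
\begin{equation}\label{eq:lip}
v(\theta)\coloneqq\Phi(u_\theta)\ \text{ belongs to }H^1(D),\qquad\int_D|\nabla v|^2\le L^2R^2\,Q(u;B_R).
\end{equation}

We denote by $\lambda_B$ the first Dirichlet eigenvalue of the unit ball of $\R^N$. It is the square of the first positive zero of the Bessel function $J_{N/2-1}$, and
\begin{equation}\label{eq:bessel}
\lambda_B\ge N^2/4,\qquad\lambda_B=N^2/4+O(N^{4/3}).
\end{equation}

\subsection{The shape functionals}
For a quasi-open set $\Omega\subset\cone$ of finite measure, let $H^1_0(\Omega;\cone)$ be the space of functions in $H^1(\cone)$ that vanish quasi-everywhere in $\cone\setminus\Omega$. For $1\le q\le2^*=2N/(N-2)$ we set
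\[
C_q(\Omega)\coloneqq\inf\left\{\frac{\|\nabla u\|_2^2}{\|u\|_q^2}\ :\ 0\ne u\in H_0^1(\Omega;\cone)\right\}.
\]
Then $C_2=\lambda_1$, and $T(\Omega)\coloneqq1/C_1(\Omega)=\sup_u\int(2u-|\nabla u|^2)$ is the torsional rigidity. When finite, this supremum is attained only at the torsion function, which solves $-\Delta w=1$.

Let $C_q^*(m)$ be the infimum of the same quotient over radial functions in the sector of measure $m$. For $q=1,2$ it equals the value of $C_q$ at that sector. The perimeter and the torsional rigidity of this sector are
\[
I(m)=(Nm)^{n/N},\qquad T^*(m)=\int_0^m\frac{s^2}{I(s)^2}\,ds=\frac{(Nm)^{1+2/N}}{N^2(N+2)}.
\]
We define
\[
\Theta_0(D)\coloneqq\inf_\Omega\frac{P(\Omega)^2}{I(\m(\Omega))^2},\qquad\Theta_q(D)\coloneqq\inf_\Omega\frac{C_q(\Omega)}{C_q^*(\m(\Omega))},
\]
the first infimum being over all sets of finite positive measure. These numbers lie in $[0,1]$. The equalities $\Theta_0=1$, $\Theta_1=1$ and $\Theta_2=1$ express the optimality of sectors for the perimeter, the torsion and the eigenvalue, respectively.

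A radial function on $\cone$ is also a radial function on $\R^N$. It therefore satisfies the classical Saint-Venant and Faber--Krahn inequalities, with equality only for multiples of the torsion function, respectively of the first eigenfunction, of a sector.

\subsection{The constant $\mu_*$}
Let $\Ent(f)\coloneqq\int_Df\log f-(\int_Df)\log\int_Df$. We use $e^s-1\ge s$ in \eqref{eq:mustar}, and also Jensen's inequality $\int_Dv^2\log v^2\ge-\log\sigma(v\ne0)$ for $\|v\|_2=1$. For every nonzero $v\in H^1(D)$, this gives
\begin{align}
\int_D|\nabla v|^2&\ge\frac{\mu_*}2\Ent(v^2),\label{eq:lsi}\\
\int_D|\nabla v|^2&\ge\frac{n\mu_*}4\left(\sigma(v\ne0)^{-2/n}-1\right)\int_Dv^2.\label{eq:fklink}
\end{align}
Let $u\in H^1(\cone)$ satisfy $\m(u\ne0)\le1/N$. For $A>0$, consider the set of radii
\[
Z_A\coloneqq\{r>0\ :\ r^n\sigma(u(r\,\cdot)\ne0)>A\}.
\]
By Chebyshev's inequality and \eqref{eq:fklink}, we have $|Z_A|\le1/(NA)$ and
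\begin{equation}\label{eq:good}
\frac1{r^2}\int_D|\nabla_\theta u|^2\ge\frac{n\mu_*}4\left(A^{-2/n}-r^{-2}\right)\int_Du^2\qquad\text{for a.e. }r\notin Z_A.
\end{equation}

The next lemma shows that $\mu_*$ is large for narrow cones.

\begin{lemma}\label{lem:thin}
Let $p=2+4/n$, and let $\omega$ be a domain in the unit ball of $\R^n$, with its normalized measure. Suppose that, for all $v\in H^1(\omega)$ with mean value $\bar v$,
\begin{equation}\label{eq:PM}
\|v-\bar v\|_2^2\le A\|\nabla v\|_2^2,\qquad\|v\|_p^p\le A\|v\|_2^{4/n}\|v\|_{H^1}^2.
\end{equation}
Then, for $e\in\sphere$ and $0<\varepsilon\le1$, we have $\mu_*(\exp_e(\varepsilon\omega))\ge c(N,A)\,\varepsilon^{-2}$.
\end{lemma}

\begin{proof}
Take $v\ge0$ on $D=\exp_e(\varepsilon\omega)$ with $\|v\|_2=1$, and put $\E=\int_D|\nabla v|^2$. By the first inequality, $\|v-1\|_2^2=2(1-\bar v)\le2(1-\bar v^2)\le C\varepsilon^2\E$. By the second, $\|v-1\|_p^p\le C\varepsilon^2\E$. Since $v^p-1-\frac p2(v^2-1)\le C(|v-1|^2+|v-1|^p)$, Jensen's inequality gives
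\[
\exp\left(\tfrac2n\Ent(v^2)\right)\le\int_Dv^p\le1+C\varepsilon^2\E.\qedhere
\]
\end{proof}

\subsection{Compactness of minimizing sequences}
The following fact is implicit in the existence proofs of \cite{IPW} and \cite[Theorem 4.6]{A}. It is not used in Section \ref{sec:global}.

\begin{lemma}\label{lem:compact}
Let $D$ be smooth and satisfy \eqref{eq:half}, and let $q\in\{1,2\}$. Every minimizing sequence $\Omega_k$ for $\Theta_q(D)$ with $\m(\Omega_k)\to1/N$ has a subsequence that converges in measure to a minimizer.
\end{lemma}

\begin{proof}
Put $\gamma=1-q/2+q/N$, and let $S$ be the best constant in
\[
\int|u|^q\le S\left(\int|\nabla u|^2\right)^{q/2}\big(N\m(u\ne0)\big)^\gamma.
\]
It is finite by the Sobolev inequality. Let $S_\infty$ be the corresponding constant of a half-space, with the same multiple of the Lebesgue measure. By reflection it is attained on half-balls, so \eqref{eq:half} gives $S_\infty<S$.

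Let $u_k\ge0$ be extremals for $C_q(\Omega_k)$ with $\|\nabla u_k\|_2=1$, so that $\int u_k^q\to S$. Up to a subsequence, $u_k\rightharpoonup u$ in $H^1(\cone)$. Choose $\rho_k\to\infty$ so slowly that $u_k-u\to0$ in the norms of $L^2(B_{3\rho_k})$ and $L^q(B_{3\rho_k})$. Cutting off in $\{\rho_k<r<3\rho_k\}$, we obtain functions $u_k'$ and $u_k''$, supported in $\{r\le2\rho_k\}$ and $\{r\ge2\rho_k\}$, with $\int(u_k')^q\to\int u^q$ and $\int(u_k'')^q\to S-\int u^q$. Along a subsequence, their Dirichlet integrals tend to $A',A''$, and $N$ times the measures of their positivity sets tend to $V',V''$. We have $A'+A''\le1$ and $V'+V''\le1$.

Fix a large $\ell$. By averaging, there is a cubic grid of side $\ell$ such that the unit neighbourhood of its faces carries at most $C/\ell$ of $\int((u_k'')^2+(u_k'')^q)$. Cutting off there splits $u_k''$ into pieces supported in single cubes, and changes the integrals by $O(\ell^{-1/2})$. The curvatures of $\partial\cone$ tend to zero at infinity. Hence each piece can be carried to a half-space by a $(1+o(1))$-bi-Lipschitz map that flattens $\partial\cone$, and the images can be placed disjointly. Letting $k\to\infty$ and then $\ell\to\infty$, we find
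\[
S\le S(A')^{q/2}(V')^\gamma+S_\infty(A'')^{q/2}(V'')^\gamma.
\]
Since $\gamma\ge1-q/2$, H\"older's inequality gives $(A')^{q/2}(V')^\gamma+(A'')^{q/2}(V'')^\gamma\le1$. So the last term vanishes and $\int u^q=S$. Thus $u$ is an extremal and $\m(u>0)=1/N$. We may assume that $\one_{\{u>0\}}\le\liminf\one_{\Omega_k}$ a.e., and so $\Omega_k\to\{u>0\}$ in measure.
\end{proof}

\section{Global minimality of the spherical sector}\label{sec:global}

In this section $D$ is an arbitrary domain.

\subsection{A sufficient condition}
Set
\[
\Lambda\coloneqq\lambda_B+1,\qquad\delta\coloneqq N^{-1/3},\qquad r_j\coloneqq\Lambda^{1/n}+j\delta\quad(j=0,1,2),\qquad d\coloneqq r_0^{-2}-r_1^{-2},
\]
and define $b_N\coloneqq b'+b''$, where
\[
b'\coloneqq\max\left\{\frac{4r_2^2\lambda_B}N,\ n-2+\frac{4\Lambda-n(n-2)r_0^{-2}}{nd}\right\},\qquad b''\coloneqq\frac{4\pi^2}{nd\,\delta^2}.
\]
By \eqref{eq:bessel}, we have $r_0=1+O(N^{-1}\log N)$, $d\sim2\delta$ and $0<4\Lambda-n(n-2)r_0^{-2}=O(N^{4/3})$. Therefore $b_N=N+O(N^{2/3})$.

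\begin{prop}\label{prop:suff}
If $\mu_*=\mu_*(D)>0$, then every $u\in H^1(\cone)$ with $\m(u\ne0)\le1/N$ satisfies
\begin{equation}\label{eq:improved}
\int u_r^2+\frac{b_N}{\mu_*}\,Q(u)\ge\lambda_B\int u^2.
\end{equation}
\end{prop}

\begin{proof}
Let $Z=Z_\Lambda$, so that $|Z|\le1/(N\Lambda)\le4/N^3\le\delta/2$.

\step{1}{localization} Let $\phi(r)$ be the Lipschitz function which equals $0$ for $r\le r_1$ and $\pi/2$ for $r\ge r_2$, and whose derivative is a multiple of $\one_{(r_1,r_2)\setminus Z}$. Then $0\le\phi'\le\pi/\delta$. The functions $u_1=u\cos\phi$ and $u_2=u\sin\phi$ satisfy
\[
u_1^2+u_2^2=u^2,\qquad Q(u_1)+Q(u_2)=Q(u),\qquad(u_1)_r^2+(u_2)_r^2=u_r^2+(\phi')^2u^2.
\]
Since $\phi'$ vanishes on $Z$ and for $r<r_1$, inequality \eqref{eq:good} gives $\int(\phi')^2u^2\le(b''/\mu_*)Q(u)$. So it suffices to prove that
\begin{equation}\label{eq:pieces}
\int(u_i)_r^2+\frac{b'}{\mu_*}Q(u_i)\ge\lambda_B\int u_i^2,\qquad i=1,2.
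\end{equation}

\step{2}{the part near the vertex} We may assume that $\int u_1^2=1$. Define
\[
v(\theta)\coloneqq\left(\int_0^{r_2}u_1(r\theta)^2r^n\,dr\right)^{1/2},\qquad V(\theta)\coloneqq N\int_{\{r\,:\,u_1(r\theta)\ne0\}}r^n\,dr.
\]
Then $\int_Dv^2=1$ and $\int_DV\le1$. On almost every ray with $v(\theta)>0$, the classical Faber--Krahn inequality gives
\[
\frac1{\lambda_B}\int_0^\infty(u_1)_r^2\,r^n\,dr\ge V^{-2/N}v^2\ge v^2-\frac2Nv^2\log V\ge v^2-\frac2N\left(v^2\log v^2+V-v^2\right).
\]
The last expression is nonpositive where $v=0$. We integrate over $D$ and then use \eqref{eq:lsi} and \eqref{eq:lip}:
\[
\int(u_1)_r^2\ge\lambda_B-\frac{2\lambda_B}N\Ent(v^2)\ge\lambda_B-\frac{4r_2^2\lambda_B}{N\mu_*}Q(u_1).
\]
This implies \eqref{eq:pieces} for $i=1$.

\step{3}{the part far from the vertex} The function $G(r)\coloneqq r^{n/2}\|u_2(r\,\cdot)\|_{L^2(D)}$ belongs to $H^1(0,\infty)$ and vanishes for $r\le r_1$. An integration by parts gives
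\[
\int(u_2)_r^2\ge\int_0^\infty\big((r^{-n/2}G)'\big)^2r^n\,dr=\int_0^\infty\left((G')^2+\frac{n(n-2)}{4r^2}G^2\right)dr.
\]
For $r\ge r_1$, the choice of $b'$ ensures that
\[
\frac{n(n-2)}{4r^2}+\frac{nb'}4\left(r_0^{-2}-r^{-2}\right)=\frac{n(n-2)}{4r_0^2}+\frac{n(b'-n+2)}4\left(r_0^{-2}-r^{-2}\right)\ge\Lambda.
\]
By \eqref{eq:good}, the left-hand side of \eqref{eq:pieces} is therefore at least $\|G'\|^2+\Lambda\|G\|^2-\Lambda\int_ZG^2\,dr$, with norms in $L^2(0,\infty)$. Since $\sup G^2\le\|G\|\|G'\|$ and $\Lambda|Z|\le1$, we have $\Lambda\int_ZG^2\,dr\le\|G'\|^2+\|G\|^2$. As $\|G\|^2=\int u_2^2$, this proves \eqref{eq:pieces} for $i=2$.
\end{proof}

\subsection{A necessary condition}
We first turn the Faber--Krahn inequality into a Moser inequality, with a loss that disappears as $N\to\infty$.

\begin{lemma}\label{lem:moser}
Let $\gamma_N\coloneqq N^{-2/N}e^{-4/\sqrt N}(1+\pi^2/N)^{-1}$. If $\Theta_2(D)=1$, then
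\[
\int|\nabla u|^2\ge\gamma_N\frac{N^2}4\int|u|^{2+4/N}\qquad\text{for all }u\in H^1(\cone)\text{ with }\int u^2=1.
\]
\end{lemma}

\begin{proof}
Assume $u\ge0$, and put $L=\sqrt N$ and $\chi(s)=\sqrt{2/L}\,\sin(\pi s/L)\one_{(0,L)}(s)$. For $\tau\in\R$, the function $w_\tau\coloneqq u\,\chi(\log u-\tau)$ belongs to $H^1(\cone)$, and almost everywhere
\[
\int_\R w_\tau^2\,d\tau=u^2,\qquad\int_\R|\nabla w_\tau|^2\,d\tau=|\nabla u|^2\int_\R(\chi+\chi')^2\,ds=\left(1+\frac{\pi^2}{N}\right)|\nabla u|^2.
\]
Where $w_\tau\ne0$ we have $e^\tau<u<e^{\tau+L}$. In particular $\m(w_\tau\ne0)\le e^{-2\tau}$. By $\Theta_2=1$ and \eqref{eq:bessel},
\[
\int|\nabla w_\tau|^2\ge\frac{N^2}4N^{-2/N}e^{4\tau/N}\int w_\tau^2\ge\frac{N^2}4N^{-2/N}e^{-4L/N}\int u^{4/N}w_\tau^2.
\]
We conclude by integrating in $\tau$.
\end{proof}

Choose $\vartheta=\vartheta_N\in(0,1]$ such that
\[
a_N\coloneqq\min\left\{\frac{(N-2)^2}N\left(\frac\vartheta N\right)^{2/N},\ \frac{\gamma_NN^2(\vartheta/e)^{2/N}-44\vartheta^2}n\right\}>0.
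\]
Any small $\vartheta$ will do. For large $N$ we take $\vartheta=1$, which gives $a_N=N+O(N^{1/2})$.

\begin{prop}\label{prop:nec}
If $\Theta_2(D)=1$, then $\mu_*(D)\ge a_N$.
\end{prop}

\begin{proof}
By truncation and Fatou's lemma, it suffices to check \eqref{eq:mustar} when $v$ lies between two positive constants. Put $\E=\int_D|\nabla v|^2$ and $y=\exp(\Ent(v^2)/n)\ge1$. We must show that $\E\ge\frac n4a_N(y^2-1)$.

\step{1}{the case $y\le N/\vartheta$} We test with a star-shaped domain. Let $U$ be the first eigenfunction of $\OD$, extended by zero. Set $\rho=(v/\|v\|_{2^*})^{2/(N-2)}$ and $u(r\theta)=U(r/\rho(\theta))$. Since $\int_D\rho^N=1$, the functions $u$ and $U$ are equimeasurable. Hence
\[
1\le\frac{\int|\nabla u|^2}{\int|\nabla U|^2}=\int_D\rho^{N-2}\left(1+|\nabla\log\rho|^2\right)=\frac1{\|v\|_{2^*}^2}\left(1+\frac{4\E}{(N-2)^2}\right).
\]
By Jensen's inequality, $\|v\|_{2^*}^2\ge y^{2n/N}$. The concavity of $s\mapsto s^{n/N}$ then gives
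\[
\E\ge\frac{(N-2)^2}4\left(y^{2n/N}-1\right)\ge\frac{(N-2)^2}4\,\frac nN\,y^{-2/N}(y^2-1)\ge\frac n4a_N(y^2-1).
\]

\step{2}{the case $y>N/\vartheta$} We test with a thin shell. Let $\ell=1/(\vartheta y)<1/N$, and let $u=r^{-n/2}g(r)v(\theta)$, where $g$ is the $L^2$-normalized first Dirichlet eigenfunction of the interval $(1,1+\ell)$. Then $\int u^2=1$ and
\[
\int|\nabla u|^2\le\frac{\pi^2}{\ell^2}+\frac{n(n-2)}4+\E\le11\vartheta^2y^2+\E.
\]
Entropy is additive for products, and $\int_1^{1+\ell}r^n\,dr\le e\ell$. So $\int u^2\log u^2\ge n\log y-\log(e\ell)$, and by Jensen's inequality
\[
\int|u|^{2+4/N}\ge\exp\left(\frac2N\int u^2\log u^2\right)\ge(\vartheta/e)^{2/N}y^2.
\]
Lemma \ref{lem:moser} now yields $\E\ge\frac n4a_Ny^2$.
\end{proof}

We can now state our main result.

\begin{theorem}\label{thm:main}
For each $N\ge3$ there are positive constants
\[
a_N=(N-1)\big(1+O(N^{-1/2})\big),\qquad b_N=(N-1)\big(1+O(N^{-1/3})\big)
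\]
such that the following holds for every domain $D\subset\sphere$.
\begin{enumerate}[label=(\roman*)]
\item If $\mu_*(D)>b_N$, then the spherical sector is the unique minimizer for \eqref{eq:min}.
\item If $\mu_*(D)<a_N$, then the spherical sector is not a minimizer for \eqref{eq:min}.
\end{enumerate}
\end{theorem}

\begin{proof}
After Propositions \ref{prop:suff} and \ref{prop:nec}, only uniqueness remains. Let $\m(\Omega)=1/N$ and $\lambda_1(\Omega)=\lambda_B$. Bounded subsets of $H_0^1(\Omega;\cone)$ are precompact in $L^2_{\rm loc}(\cone)$, and they are bounded in $L^{2+4/N}$ by Lemma \ref{lem:moser}. As $\m(\Omega)<\infty$, they are precompact in $L^2$, so $\Omega$ has a first eigenfunction $u$. Since $b_N/\mu_*<1$, inequality \eqref{eq:improved} forces $Q(u)=0$. Thus $u$ is radial, and the classical equality case gives $\Omega=\OD$.
\end{proof}

\subsection{The torsion problem}
For the torsion we need a one-dimensional inequality with a free endpoint. Fix $R=20$. For $g\ge0$ on $(0,R)$ we put
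\[
M(g)\coloneqq N(N+2)\int_0^Rg\,r^n\,dr,\qquad V(g)\coloneqq N\int_{\{g>0\}}r^n\,dr,
\]
\[
E(g)\coloneqq(N+2)\int_0^R\left((g')^2+\one_{\{g>0\}}\right)r^n\,dr.
\]
The normalization is such that $(1-r^2)_+/2$ has $M=V=1$ and $E=2+2/N$. We also write $\eta(s)\coloneqq s\log s-s+1\ge0$.

\begin{lemma}\label{lem:1d}
If $g\ge0$, $g,g'\in X_R$ and $V(g)<R^N/2$, then $E(g)\ge2M(g)+\frac2N-\frac2N\eta(M(g))$.
\end{lemma}

\begin{proof}
Since $R^N-V>V$, the function $g$ has a zero $z<R$ with $z^N>V$. Define
\[
\xi(r)=\int_0^r\one_{\{g>0\}}s^n\,ds\quad\text{for }r<z,\qquad\xi(r)=-\int_r^R\one_{\{g>0\}}s^n\,ds\quad\text{for }r>z.
\]
In both cases $N|\xi|\le r^N$, that is, $I(|\xi|)\le r^n$. Therefore
\[
\int_{\{g>0\}}\xi^2r^{-n}\,dr\le\int_0^R\frac{\xi^2}{I(|\xi|)^2}\,\xi'\,dr=T^*(|\xi(z-)|)+T^*(|\xi(z+)|)\le T^*(V/N).
\]
Integrating by parts on $(0,z)$ and on $(z,R)$ gives $\int gr^n\,dr=-\int_{\{g>0\}}g'\xi\,dr$. By the Cauchy--Schwarz inequality, $M^2\le AV^{1+2/N}$, where $A=(N+2)\int(g')^2r^n\,dr$. By the inequality of arithmetic and geometric means,
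\[
E=A+\left(1+\tfrac2N\right)V\ge\left(2+\tfrac2N\right)M^{N/(N+1)}\ge\left(2+\tfrac2N\right)M-\tfrac2NM\log M.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:torsion}
If $\mu_*(D)\ge10^5(N-1)$, then $T(\Omega)\le T^*(\m(\Omega))$ for every quasi-open $\Omega\subset\cone$ of finite positive measure, with equality only for sectors.
\end{theorem}

\begin{proof}
Let $u\in H^1(\cone)$ be nonnegative and nonzero, with $\m(u>0)<\infty$, and suppose that $(\int u)^2\ge T^*(\m(u>0))\int|\nabla u|^2$. It suffices to show that $u$ is radial. By scaling we may assume that $\m(u>0)=1/N$ and $N(N+2)\int u=1$. Then
\begin{equation}\label{eq:Ebound}
(N+2)\int\left(|\nabla u|^2+\one_{\{u>0\}}\right)\le2+\frac2N.
\end{equation}

\step{1}{the region $r>R$} Let $Z=Z_{20}$ and $h(r)=\|u(r\,\cdot)\|_{L^2(D)}$. Divide $(R,\infty)$ into intervals $J$ of length $\ell=1/(10N)\ge2|Z|$. On each of them,
\[
\int_Jh^2\,dr\le4\int_{J\setminus Z}h^2\,dr+2\ell^2\int_J(h')^2\,dr,
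\]
and $r^n$ varies by a factor less than $2$. Since $20^{-2/n}-R^{-2}\ge1/25$, inequality \eqref{eq:good} gives
\[
\int_{\{r>R\}}u^2\le\frac{800}{n\mu_*}Q(u;\{r>R\})+\frac1{25N^2}\int_{\{r>R\}}u_r^2\le\frac1{4N^2}\int_{\{r>R\}}|\nabla u|^2.
\]
As $4Nu\le4N^2u^2+\one_{\{u>0\}}$, we obtain
\begin{equation}\label{eq:far}
(N+2)\int_{\{r>R\}}\left(|\nabla u|^2+\one_{\{u>0\}}\right)\ge4\left(1-\int_DM(u_\theta)\right).
\end{equation}

\step{2}{a Lipschitz substitute for $\sqrt M$} Let $\mathcal G\coloneqq\{f\in X_R:f\ge0,\ V(f)\le8M(f)\}$ and $L^2=8N(N+2)^2$. For $f\in\mathcal G$ and $g\ge0$,
\[
M(f)-M(g)\le N(N+2)\int_{\{f>0\}}(f-g)r^n\,dr\le L\sqrt{M(f)}\,\|f-g\|_{X_R},
\]
so that $\sqrt{M(f)}\le\sqrt{M(g)}+L\|f-g\|_{X_R}$. It follows that the $L$-Lipschitz function
\[
\Phi(g)\coloneqq\sup_{f\in\mathcal G}\left(\sqrt{M(f)}-L\|f-g\|_{X_R}\right)_+
\]
satisfies $\Phi(g)^2\le M(g)$ for all $g\ge0$, with equality on $\mathcal G$.

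\step{3}{an inequality on each ray} Let $g\ge0$ with $g,g'\in X_R$, and put $s=\Phi(g)^2$. We claim that
\begin{equation}\label{eq:ray}
E(g)\ge2s+\frac2N+4(M(g)-s)-\frac4N\eta(s).
\end{equation}
If $g\in\mathcal G$ and $V<R^N/2$, this follows from Lemma \ref{lem:1d}. If $g\in\mathcal G$ and $V\ge R^N/2$, then $s=M\ge20^N/16\ge e^{2N}$. So $\eta(s)\ge Ns+1$, and the right-hand side is negative. If $g\notin\mathcal G$, then $E\ge V>8M\ge4(M-s)+8s$, and it suffices to check that $6s+\frac4N\eta(s)\ge\frac2N$. This is clear for $s\ge1/9$, while $\eta(s)\ge1/2$ for $s\le1/9$.

\step{4}{conclusion} Let $v(\theta)=\Phi(u_\theta)$ and $S=\int_Dv^2\le\int_DM(u_\theta)\le1$. Then
\[
\int_D\eta(v^2)=\Ent(v^2)+\eta(S)\le\frac{2L^2R^2}{\mu_*}Q(u;B_R)+1-S,
\]
by \eqref{eq:lsi} and \eqref{eq:lip}. We integrate \eqref{eq:ray} over $D$, add \eqref{eq:far}, and compare with \eqref{eq:Ebound}:
\[
0\ge\left(2-\frac4N\right)(1-S)+(N+2)\left(1-\frac{64(N+2)R^2}{\mu_*}\right)Q(u;B_R).
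\]
Both coefficients are positive, because $64(N+2)R^2\le64000\,n$. Hence $S=1$, so that $u$ vanishes outside $B_R$, and $Q(u;B_R)=0$. Thus $u$ is radial.
\end{proof}

\section{Comparison of the three problems}\label{sec:compare}

\subsection{Ordering of the best constants}
Let $u\ge0$ belong to $H^1(\cone)$, with $0<m_0\coloneqq\m(u>0)<\infty$. We write $m(t)\coloneqq\m(u>t)$, and we denote by $u^\sharp$ the decreasing rearrangement of $u$ on $(0,m_0)$. By the coarea formula, there is a function $G\ge0$ such that $\int\psi(u)|\nabla u|^2=\int\psi\,G\,dt$ for all Borel $\psi\ge0$. Integrals in $t$ run over $0<t<\sup u$.

\begin{theorem}\label{thm:order}
For every domain $D$ and every $q\in(1,2^*]$, we have $\Theta_0(D)\le\Theta_1(D)\le\Theta_q(D)$.
\end{theorem}

\begin{proof}
Suppose that $K\coloneqq1/\Theta_0<\infty$, and set $k(t)=\sqrt K\,m(t)/I(m(t))$, with $k=0$ where $m=0$. By the coarea formula, $\int u=\int m\,dt\le\int k(t)P(\{u>t\})\,dt=\int k(u)|\nabla u|$. Since $m(u^\sharp(s))\le s$, it follows that
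\begin{equation}\label{eq:talenti}
\int\left(2u-|\nabla u|^2\right)+\int_{\{u>0\}}\big(|\nabla u|-k(u)\big)^2\le\int_{\{u>0\}}k(u)^2\le KT^*(m_0).
\end{equation}
This proves the first inequality.

Now suppose that $K\coloneqq1/\Theta_1<\infty$. We test $T(\{u>\tau\})$ with $\phi_j(u)$, where $\phi_j(0)=0$ and $\phi_j'=\min\{m/G,j\}\one_{(\tau,\infty)}$. Since $(\phi_j')^2G\le\phi_j'm$, letting $j\to\infty$ gives
\begin{equation}\label{eq:mod}
\int_{\{t>\tau\}}\frac{m^2}G\,dt\le T(\{u>\tau\})\le KT^*(m(\tau))\qquad\text{for all }\tau\ge0.
\end{equation}
By truncation we may assume that $u\in L^q$. The function $b(s)\coloneqq\frac1s\int_0^s(u^\sharp)^{q-1}$ is continuous and nonincreasing. So $b(s)^2=\pi([s,m_0])$ for a positive measure $\pi$ on $(0,m_0]$, which has an atom at $m_0$. By Fubini's theorem and \eqref{eq:mod},
\begin{equation}\label{eq:hardy}
\int b(m)^2\frac{m^2}G\,dt=\int\!\!\int_{\{m(t)\le s\}}\frac{m^2}G\,dt\,d\pi(s)\le K\int T^*\,d\pi=K\int_0^{m_0}\frac{s^2b(s)^2}{I(s)^2}\,ds.
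\end{equation}
The last integral equals $\|\nabla z\|_2^2$, where $z$ is the radial solution of $-\Delta z=u^\sharp(r^N/N)^{q-1}$ in the sector of measure $m_0$ that vanishes on its relative boundary. By H\"older's inequality,
\begin{equation}\label{eq:z}
\|\nabla z\|_2^2\le\|z\|_q\|u\|_q^{q-1}\le C_q^*(m_0)^{-1/2}\|\nabla z\|_2\|u\|_q^{q-1}.
\end{equation}
Finally, $m(t)b(m(t))=\int_{\{u>t\}}u^{q-1}$, and therefore
\begin{equation}\label{eq:chain}
\|u\|_q^{2q}=\left(\int m\,b(m)\,dt\right)^2\le\int G\,dt\int b(m)^2\frac{m^2}G\,dt\le\frac K{C_q^*(m_0)}\|\nabla u\|_2^2\,\|u\|_q^{2q-2}.
\end{equation}
This shows that $\Theta_q\ge1/K$.
\end{proof}

\begin{cor}\label{cor:all}
If $\mu_*(D)\ge10^5(N-1)$, then sectors are the only minimizers of $C_q$ under a volume constraint for every $q\in[1,2^*)$, and the best Sobolev constant of $\cone$ is the radial one. If $\mu_*(D)<a_N$, then sectors are optimal neither for the torsion nor for the perimeter.
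\end{cor}

\begin{proof}
The statements on the best constants follow from Theorems \ref{thm:main}, \ref{thm:torsion} and \ref{thm:order}. As for uniqueness, let $\Omega$ be a minimizer with $1<q<2^*$. Since the Sobolev inequality holds, $C_q(\Omega)$ is attained at some $u\ge0$. Equality holds in \eqref{eq:hardy} with $K=1$. The atom of $\pi$ at $m_0$ then gives $T(\Omega)=T^*(\m(\Omega))$, and Theorem \ref{thm:torsion} applies.
\end{proof}

The hypothesis on $\mu_*$ carries no isoperimetric information, as we now show.

\begin{prop}\label{prop:sieve}
For every $N\ge3$ there are domains $D$ with $\mu_*(D)\ge10^5(N-1)$ and with $\Theta_0(D)$ arbitrarily small.
\end{prop}

\begin{proof}
Constants denoted by $C$ depend only on $N$. Take two adjacent unit cubes in $\R^n$, and divide their common face $F$ into $k^{n-1}$ equal cells. Open in each cell a concentric cubic window of relative area $\alpha$. Let $v^\pm$ be the traces on $F$ of an $H^1$ function on the resulting domain. For $k=1$, compactness gives $\int_F|v^+-v^-|^2\le C_\alpha\int|\nabla v|^2$. Rescaling this inequality to each cell, we get it for general $k$ with constant $C_\alpha/k$. We fix $k\ge C_\alpha$. The averages of $v$ over the two cubes then differ by at most $C\|\nabla v\|_2$.

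Now divide a fixed cube, contained in the unit ball of $\R^n$, into open cubes of side $h$. Join adjacent ones by a rescaled copy of this sieve, and call the result $\omega$. For $v\in H^1(\omega)$ let $\tilde v=\sum v_i\psi_i$, where the $v_i$ are the averages of $v$ over the small cubes and $\{\psi_i\}$ is a standard partition of unity at scale $h$. Then $\tilde v$ is smooth on the large cube, and
\[
\|\tilde v\|_2\le C\|v\|_2,\qquad\|\nabla\tilde v\|_2+h^{-1}\|v-\tilde v\|_2\le C\|\nabla v\|_2.
\]
We apply the Poincar\'e and Gagliardo--Nirenberg inequalities to $\tilde v$ on the large cube, and the latter to $v-\tilde v$ on each small cube. This gives \eqref{eq:PM} with $A=C$. By Lemma \ref{lem:thin}, $D=\exp_e(\varepsilon\omega)$ has $\mu_*(D)\ge10^5n$ for some $\varepsilon=\varepsilon(N)$.

Let $D'\subset D$ be the image of one small cube, and let $\Omega=\Omega_{D'}$. Then $\m(\Omega)=\sigma(D')/N$ and $P(\Omega)\le\sigma(D')(1+C\alpha/h)$. Taking $\alpha=h$, we find $\Theta_0(D)\le C\sigma(D')^{2/N}$, which tends to $0$ with $h$.
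\end{proof}

\subsection{The case of equality}

\begin{lemma}\label{lem:rigid}
Let $D$ be smooth and satisfy \eqref{eq:half}, and let $K=1/\Theta_1(D)$. Let $w$ be the torsion function of $\Omega=\{w>0\}$, and $w^*$ that of the sector with the same measure. If $w$ is equimeasurable with $Kw^*$, and $|\nabla w|$ is a function of $w$ a.e.\ in $\Omega$, then $K=1$ and $\Omega$ is a sector.
\end{lemma}

\begin{proof}
Let $\tau=\sup w$, so that $m(t)=c(\tau-t)^{N/2}$. Testing the equation with functions of $w$ gives $G=m$. If $|\nabla w|^2=\psi(w)$, this means that $\psi=-m/m'$, that is,
\[
|\nabla w|^2=\tfrac2N(\tau-w)\qquad\text{a.e.\ in }\Omega.
\]
Hence $w$ is locally Lipschitz, $\Omega$ is open, and $w$ is smooth in $\Omega$. Moreover $\Omega$ is connected: we have $T(\Omega)=KT^*(\m(\Omega))$, and $T$ is additive over components, while $T^*$ is strictly superadditive. As in \cite{W},
\[
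0=\Delta\left(|\nabla w|^2+\tfrac2Nw\right)=2\left|D^2w+\tfrac1N\mathrm{Id}\right|^2.
\]
So $w=\tau-|x-x_0|^2/(2N)$ in $\Omega$, and $x_0\in\overline\Omega$ by the definition of $\tau$. For small $s$, the connected set $\cone\cap B_s(x_0)$ coincides with $\{w>\tau-s^2/(2N)\}$. By equimeasurability, its Lebesgue measure is $K^{-N/2}\haus(D)s^N/N$. Thus $\cone$ has density less than $1/2$ at $x_0$. This forces $x_0=O$, and then $K=1$.
\end{proof}

\begin{theorem}\label{thm:strict}
Let $D$ be smooth and satisfy \eqref{eq:half}, and let $q\in\{1,2\}$. If $\Theta_{q-1}(D)=\Theta_q(D)$, then both are equal to $1$, and sectors are the only minimizers for $\Theta_q(D)$.
\end{theorem}

\begin{proof}
Minimizers for $\Theta_q$ exist by Lemma \ref{lem:compact}. Let $\Omega$ be any of them, and let $K=1/\Theta_1$. By minimality, $\Omega$ agrees a.e.\ with the positivity set of its extremal function. We check the hypotheses of Lemma \ref{lem:rigid}.

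If $q=1$, equality holds throughout \eqref{eq:talenti} for $u=w$. Thus $|\nabla w|=k(w)$ a.e.\ in $\Omega$, and $m(w^\sharp(s))=s$ for a.e.\ $s$, so that $m$ is continuous. The identity $G=m$ becomes $-k^2\,dm=m\,dt$. It integrates to $t=K\int_{m(t)}^{m_0}sI(s)^{-2}\,ds$, which says that $w$ is equimeasurable with $Kw^*$.

If $q=2$, let $u\ge0$ be a first eigenfunction and $\lambda=\lambda_1(\Omega)=C_2^*(m_0)/K$. Equality holds in \eqref{eq:hardy}, \eqref{eq:z} and \eqref{eq:chain}. By \eqref{eq:z}, $u$ is equimeasurable with a first eigenfunction $U$ of the sector. Hence $m$ and $b$ are smooth, with negative derivatives. The equation for $u$ gives $G=\lambda\,m\,b(m)$. Define $\phi$ by
\[
\phi(0)=0,\qquad\phi'=\frac mG=\frac1{\lambda\,b(m)}.
\]
This function is Lipschitz, and $\phi''<0$ on $(0,\sup u)$. Because of the atom of $\pi$, equality holds in \eqref{eq:mod} for $\tau=0$. So $\phi(u)$ attains $T(\Omega)$, that is, $w=\phi(u)$. In the sector, integration of the radial equations gives $dw^*/dU=1/(C_2^*(m_0)b)$. Thus $Kw^*=\phi(U)$, which is equimeasurable with $w$.

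Finally, take $\zeta\in C_c^\infty(\cone)$ and $\psi\in C_c^\infty(0,\sup u)$. We test the equation for $u$ with $\zeta\psi(u)\phi'(u)$ and the one for $w$ with $\zeta\psi(u)$, and subtract. We find $\phi''(u)|\nabla u|^2=\lambda u\phi'(u)-1$ a.e.\ in $\Omega$. Hence $|\nabla w|$ is a function of $w$.
\end{proof}

\section{Local minimality of the spherical sector}\label{sec:local}

For smooth domains, we write $D_k\to D$ if $D_k=\Psi_k(D)$, where the $\Psi_k$ are smooth diffeomorphisms of $\sphere$ converging to the identity in $C^1$. The maps $r\theta\mapsto r\Psi_k(\theta)$ are then $(1+o(1))$-bi-Lipschitz. So $\mu_1$, $\Theta_0$ and $\Theta_q$ converge, and the constants in the Sobolev and trace inequalities are uniform in $k$.

By \cite{IPW} and \cite[Theorem 3.16]{A}, the sector is not a local minimizer if $\mu_1(D)<N-1$. We prove the converse statement for arbitrary competitors. The proof is direct: unlike the selection principle of \cite{BDV}, it needs no regularity theory for free boundaries.

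\begin{theorem}\label{thm:local}
Let $q\in\{1,2\}$, let $D$ be smooth with $\mu_1(D)>N-1$, and let $D_k\to D$ (for instance, $D_k=D$). Suppose that the quasi-open sets $\Omega_k\subset\Sigma_{D_k}$ satisfy
\[
|\Omega_k|=|\Omega_{D_k}|,\qquad|\Omega_k\triangle\Omega_{D_k}|\to0,\qquad C_q(\Omega_k)\le C_q(\Omega_{D_k}).
\]
Then $\Omega_k=\Omega_{D_k}$ for all large $k$.
\end{theorem}

\begin{proof}
If $q=1$, let $F(s)=Ns$ and $\kappa=0$. If $q=2$, let $F(s)=\lambda_Bs^2/2$ and $\kappa=\lambda_B$. Let $U$ be the radial solution of $-\Delta U=F'(U)$ in $\R^N$ with $U(1)=0$ and $U'(1)=-1$. We put $U_0=U\one_{\{r<1\}}$, $\beta=U''(1)$ and
\[
\J(u;A)\coloneqq\int_A\left(|\nabla u|^2-2F(u)+\one_{\{u>0\}}\right),
\]
omitting $A$ when it is the whole cone. We work in $\Sigma_{D_k}$, with radii $a=1-\delta$ and $b=1+3\delta$, where $\delta>0$ is small, and with the exponent $p=2(N-1)/(N-2)>2$. All constants are independent of $k$, and also of $\delta$ unless indicated.

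\step{1}{normalization} Let $u_k\ge0$ be an extremal for $C_q(\Omega_k)$ with $\|\nabla u_k\|_2=\|\nabla U_0\|_2$. Then $\int F(u_k)\ge\int F(U_0)$. Once transplanted to $\cone$, the $u_k$ are bounded in $H^1$. They are precompact in $L^2\cap L^q$, because $\m(\Omega_k\setminus B_1)\to0$. Any limit vanishes outside $\OD$ and is an extremal there, with the same normalization, so it equals $U_0$. The norms converge, and hence $\|u_k-U_0\|_{H^1}\to0$.

The spherical means of $u_k$ thus converge to $U_0$ locally uniformly in $(0,\infty)$. Since $U'(a)<0$, there are $t_k\to1$ such that $u\coloneqq u_k(\cdot/t_k)$ has mean value $U(a)$ on $\{r=a\}$. By the Pohozaev identity, the function $\J(U_0(\cdot/t))=c_1t^{N-2}-c_2t^N$ has its maximum at $t=1$. Therefore
\begin{equation}\label{eq:Jle}
\J(u)\le\J(U_0(\cdot/t_k))\le\J(U_0).
\end{equation}
Set $h=u-U$ and $s(\theta)=h(a\theta)$. Then $\int_{D_k}s=0$. As $k\to\infty$, we have $\|h\|_{H^1(B_a)}\to0$ and $\m(\{u>0\}\setminus B_b)\to0$.

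\step{2}{the region $r<a$} Integrating by parts and using $\int_{D_k}s=0$, we get
\[
\J(u;B_a)-\J(U_0;B_a)=\int_{B_a}\left(|\nabla h|^2-\kappa h^2\right)-\m(B_a\cap\{u=0\}).
\]
The last measure is at most $U(a)^{-p}\int_{B_a}|h|^p$. Write $h=\bar h+h^\perp$, where $\bar h$ is the spherical mean. The quadratic form splits accordingly. Since $\bar h(a)=0$, the contribution of $\bar h$ is at least $(1-a^2)\int_{B_a}|\nabla\bar h|^2$.

The function $y=-U'$ is positive on $(0,1]$ and solves $-\Delta y+nr^{-2}y=\kappa y$. By Picone's identity, on almost every ray the function $g=h^\perp_\theta$ satisfies
\[
\int_0^a\left((g')^2+\frac n{r^2}g^2-\kappa g^2\right)r^n\,dr\ge-\beta_a\,g(a)^2,\qquad\beta_a\coloneqq-a^n\frac{U''(a)}{U'(a)}=\beta+O(\delta).
\]
Using the Poincar\'e inequality on $D_k$, we deduce that
\[
\mathcal B\coloneqq\int_{B_a}\left(|\nabla h^\perp|^2-\kappa(h^\perp)^2\right)+\beta_a\int_{D_k}s^2\ge(\mu_1(D_k)-n)\int_{B_a}(h^\perp)^2.
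\]
The trace inequality along rays also gives $\mathcal B\ge\frac12\int_{B_a}|\nabla h^\perp|^2-C\int_{B_a}(h^\perp)^2$. So there is $c_0>0$ such that $\mathcal B\ge c_0\|h^\perp\|_{H^1(B_a)}^2+c_0\int_{D_k}s^2$ for large $k$. Altogether,
\begin{equation}\label{eq:inner}
\J(u;B_a)-\J(U_0;B_a)\ge c_\delta\|h\|_{H^1(B_a)}^2+(c_0-\beta_a)\int_{D_k}s^2-C_\delta\int_{B_a}|h|^p.
\end{equation}

\step{3}{the region $a<r<b$} Here we discard the angular gradient. Let
\[
j(g)\coloneqq\int_a^b\left((g')^2-2F(g)+\one_{\{g>0\}}\right)r^n\,dr.
\]
We claim that, for $g=u_\theta$ and small $\delta$,
\begin{equation}\label{eq:layer}
j(g)-j(U_0)+2a^nU'(a)s\ge(\beta-C\sqrt\delta)s^2-C_\delta|s|^p.
\end{equation}
We shall use the bound $2F(g)\le Cg^2+\frac18\one_{\{g>0\}}$.

Suppose first that $g$ has no zero in $[a,b]$. We have $\int_a^bg^2\le C\delta g(a)^2+C\delta^2\int_a^b(g')^2$ and $g(a)=s+O(\delta)$. Hence $j(g)\ge3\delta-Cs^2$, while $j(U_0)=2\delta+O(\delta^2)$. The left-hand side of \eqref{eq:layer} is then at least $\delta/2-C(|s|+s^2)$, and \eqref{eq:layer} follows because $p>2$.

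Otherwise, let $\rho$ be the first zero of $g$ in $[a,b]$. By the Poincar\'e inequality, the interval $(\rho,b)$ gives a nonnegative contribution to $j(g)$. On $(a,\rho)$ we write $(g')^2=h_r^2+2g'U'-(U')^2$ and integrate the middle term by parts. We do the same for $U_0$ on $(a,1)$. It follows that the left-hand side of \eqref{eq:layer} is at least
\[
\int_a^\rho\left(h_r^2-\kappa h^2\right)r^n\,dr+\int_1^\rho Wr^n\,dr,\qquad W\coloneqq1-(U')^2+\kappa U^2.
\]
We have $W(1)=0$, $W'(1)=2\beta$ and $h(\rho)=-U(\rho)=(\rho-1)(1+O(\delta))$. So the second integral equals $(\beta+O(\delta))h(\rho)^2$. With $A=\int_a^\rho h_r^2r^n\,dr$, we have $|h-s|^2\le C\delta A$ on $[a,\rho]$. The sum of the two integrals is therefore at least $A+\beta s^2-C\sqrt\delta(s^2+A)$, which proves \eqref{eq:layer}.

\step{4}{conclusion} Since $\m(\{u>0\}\setminus B_b)\to0$, the Sobolev and H\"older inequalities in $\{r>b\}$ give $\int_{\{r>b\}}u^2=o(1)\int_{\{r>b\}}|\nabla u|^2$. Hence $\J(u;\{r>b\})\ge\frac12\m(\{u>0\}\setminus B_b)$ for large $k$.

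Fix $\delta$ so small that $c_0-\beta_a+\beta-C\sqrt\delta\ge0$. We add the last estimate to \eqref{eq:inner} and to the integral of \eqref{eq:layer} over $D_k$. By \eqref{eq:Jle} and the Sobolev and trace inequalities in $B_a$,
\[
0\ge c_\delta\|h\|_{H^1(B_a)}^2-C_\delta\|h\|_{H^1(B_a)}^p+Q(u;B_b\setminus B_a)+\tfrac12\m(\{u>0\}\setminus B_b).
\]
For large $k$ all these terms must vanish. Thus $u_k$ is radial, and the classical equality case gives $\Omega_k=\Omega_{D_k}$.
\end{proof}

\begin{cor}\label{cor:open}
Let $q\in\{1,2\}$, and let $D$ be smooth and satisfy \eqref{eq:half} and $\mu_1(D)>N-1$. If sectors are the only minimizers for $\Theta_q(D)$ and $D_k\to D$, then $\Theta_q(D_k)=1$ for all large $k$.
\end{cor}

\begin{proof}
Otherwise, along a subsequence, there are sets $\Omega_k$ with the measure of $\Omega_{D_k}$ and with $C_q(\Omega_k)<C_q(\Omega_{D_k})$. Transplanted to $\cone$, they form a minimizing sequence. By Lemma \ref{lem:compact}, a subsequence converges in measure to $\OD$. This contradicts Theorem \ref{thm:local}.
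\end{proof}

\section{Consequences for the overdetermined problem}\label{sec:over}

We first show that the perimeter and the torsion do not share their critical shapes. Recall from \cite{IPW} that non-radial isoperimetric sets exist whenever $D$ is smooth, \eqref{eq:half} holds and $\mu_1(D)<N-1$.

\begin{prop}\label{prop:critical}
Let $D$ be smooth and satisfy \eqref{eq:half}, and let $\Omega\subset\cone$ be a bounded Lipschitz domain that minimizes the relative perimeter for its measure. If its torsion function $w$ belongs to $C^1(\overline\Omega\setminus\{O\})$ and $|\nabla w|$ equals a constant $c$ on $\Gamma_{0,\Omega}$, then $\Omega$ is a sector.
\end{prop}

\begin{proof}
We apply the divergence theorem to $\nabla w$ and to $(x\cdot\nabla w)\nabla w+(w-\frac12|\nabla w|^2)x$. The vertex does not contribute, since $w\in H^1$. With $m=\m(\Omega)$, we get $cP(\Omega)=m$ and $(N+2)T(\Omega)=Nc^2m$. Hence
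\[
\frac{T(\Omega)}{T^*(m)}=\frac{I(m)^2}{P(\Omega)^2}=\frac1{\Theta_0(D)}.
\]
By Theorem \ref{thm:order}, $\Theta_0=\Theta_1$ and $\Omega$ is a minimizer for $\Theta_1$. Theorem \ref{thm:strict} concludes the proof.
\end{proof}

Let $D$ be smooth and satisfy \eqref{eq:half}. By \cite[Section 5 and Theorem 6.1]{A}, every minimizer for \eqref{eq:min} is then a bounded domain whose relative boundary is analytic outside an $\haus$-null set, and \eqref{eq:over} holds on the regular part. Solutions of \eqref{eq:over} are understood in this sense in our last result.

\begin{theorem}\label{thm:family}
Let $N\ge3$ and $L>N-1$. There is a smooth family $\{D_t\}_{t\in[0,1]}$ of smooth star-shaped domains, compactly contained in a hemisphere, with $\mu_1(D_t)\ge L$ for all $t$, and there are times $0\le t_0<t_1<t_2<1$ such that
\[
t_i=\inf\{t\ :\ \Theta_i(D_t)<1\},\qquad i=0,1,2.
\]
Moreover:
\begin{enumerate}[label=(\roman*)]
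\item for some $t$, sectors are optimal for the torsion but not for the perimeter;
\item for some $t$, sectors are optimal for $\lambda_1$ but not for the torsion;
\item for $t=t_2$, problem \eqref{eq:min} is solved both by the sector and by a non-radial solution of \eqref{eq:over};
\item for $t=1$, every minimizer for \eqref{eq:min} is a non-radial solution of \eqref{eq:over}, although the sector is a strict local minimizer.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $e\in\sphere$, $\varepsilon\le1/4$ and a smooth function $\chi:\mathbb S^{N-2}\to[0,1]$, and set
\[
D_t\coloneqq\{\exp_e(\varepsilon s\xi)\ :\ \xi\in\mathbb S^{N-2},\ 0\le s<1+2t\chi(\xi)\}.
\]
Along each geodesic from $e$, and for $1\le\rho\le3$, we have $\int_1^\rho v^2\,ds\le C\int_{1/2}^1v^2\,ds+C\int_{1/2}^\rho v_s^2\,ds$. Together with the Poincar\'e inequality on the cap $D_0$, this gives $\mu_1(D_t)\ge c(N)\varepsilon^{-2}$ for all $t$ and $\chi$. We fix $\varepsilon$ so that $\mu_1(D_t)\ge L$.

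Next, we take $\chi$ supported in a small cap of $\mathbb S^{N-2}$ and equal to $1$ on at least half of it. On $D_1$, the function $v=(s-1)_+$ has Rayleigh quotient at most $C(N)\varepsilon^{-2}$, while $\sigma(v\ne0)\to0$ as the cap shrinks. By \eqref{eq:fklink}, we can choose $\chi$ so that $\mu_*(D_1)<a_N$. Then $\Theta_2(D_1)<1$ by Theorem \ref{thm:main}. Together with Lemma \ref{lem:compact} and Theorem \ref{thm:local}, this proves (iv).

The cone $\Sigma_{D_0}$ is convex, so $\Theta_0(D_0)=1$ by \cite{LP}. The functions $t\mapsto\Theta_i(D_t)$ are continuous. By Theorem \ref{thm:order}, it follows that $t_0\le t_1\le t_2<1$ and that $\Theta_i(D_t)=1$ for $t\le t_i$.

Let $q\in\{1,2\}$. At $t=t_{q-1}$ we have $\Theta_{q-1}=\Theta_q=1$. By Theorem \ref{thm:strict}, sectors are the only minimizers for $\Theta_q$ in this cone. Corollary \ref{cor:open} then gives $t_q>t_{q-1}$, and (i) and (ii) follow.

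Finally, at $t=t_2$ the sector is a minimizer for \eqref{eq:min}. If it were the only one, Corollary \ref{cor:open} would contradict the definition of $t_2$. Any other minimizer is non-radial, by the classical equality case. This proves (iii).
\end{proof}

\begin{remark}
We close with some questions that our arguments leave open.
\begin{enumerate}[label=\roman*)]
\item What are the best constants in Theorem \ref{thm:main}? By Theorem \ref{thm:family}, the eigenvalue, the torsion and the perimeter cannot share an exact criterion. We do not know whether $\mu_*(D)>N-1$ is sufficient for the eigenvalue in every dimension.
\item Does Proposition \ref{prop:critical} hold for the other two pairs of functionals, or for domains that are merely critical for both?
\item Theorem \ref{thm:main} concerns minimizers. It does not classify the remaining solutions of \eqref{eq:over} in non-convex cones.
\end{enumerate}
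\end{remark}

\begin{thebibliography}{99}

\bibitem{A} D.~G. Afonso, Non-radial minimizers for the first eigenvalue of the Laplacian in cones and a related overdetermined problem, arXiv:2609.12879 (2026).

\bibitem{AIP} D.~G. Afonso, A. Iacopetti and F. Pacella, Energy stability for a class of semilinear elliptic problems, \emph{J. Geom. Anal.} 34 (2024).

\bibitem{APPP} C.~A. Antonini, F. Pacella, C.~C. Polvara and L. Provenzano, Regularity results for elliptic equations on cones, arXiv:2608.00199 (2026).

\bibitem{BF} E. Baer and A. Figalli, Characterization of isoperimetric sets inside almost-convex cones, \emph{Discrete Contin. Dyn. Syst.} 37 (2017), 1--14.

\bibitem{BCLS} D. Bakry, T. Coulhon, M. Ledoux and L. Saloff-Coste, Sobolev inequalities in disguise, \emph{Indiana Univ. Math. J.} 44 (1995), 1033--1074.

\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.

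\bibitem{BS} G. Bartoli and G. Saracco, Spectral inequalities for weighted $p$-Laplacians via Talenti symmetrization, arXiv:2605.29721 (2026).

\bibitem{Br} L. Brasco, On torsional rigidity and principal frequencies: an invitation to the Kohler-Jobin rearrangement technique, \emph{ESAIM Control Optim. Calc. Var.} 20 (2014), 315--338.

\bibitem{BDV} L. Brasco, G. De Philippis and B. Velichkov, Faber--Krahn inequalities in sharp quantitative form, \emph{Duke Math. J.} 164 (2015), 1777--1831.

\bibitem{CPP} G. Ciraolo, F. Pacella and C.~C. Polvara, Symmetry breaking and instability for semilinear elliptic equations in spherical sectors and cones, \emph{J. Math. Pures Appl.} 187 (2024).

\bibitem{CL} T. Coulhon and M. Ledoux, Isop\'erim\'etrie, d\'ecroissance du noyau de la chaleur et transformations de Riesz: un contre-exemple, \emph{Ark. Mat.} 32 (1994), 63--77.

\bibitem{DEL} J. Dolbeault, M.~J. Esteban and M. Loss, Symmetry of extremals of functional inequalities via spectral estimates for linear operators, \emph{J. Math. Phys.} 53 (2012), 095204.

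\bibitem{IPW} A. Iacopetti, F. Pacella and T. Weth, Existence of nonradial domains for overdetermined and isoperimetric problems in nonconvex cones, \emph{Arch. Ration. Mech. Anal.} 245 (2022), 1005--1058.

\bibitem{KJ} M.-T. Kohler-Jobin, Une m\'ethode de comparaison isop\'erim\'etrique de fonctionnelles de domaines de la physique math\'ematique I, \emph{Z. Angew. Math. Phys.} 29 (1978), 757--766.

\bibitem{LP} P.-L. Lions and F. Pacella, Isoperimetric inequalities for convex cones, \emph{Proc. Amer. Math. Soc.} 109 (1990), 477--485.

\bibitem{LPT} P.-L. Lions, F. Pacella and M. Tricarico, Best constants in Sobolev inequalities for functions vanishing on some part of the boundary and related questions, \emph{Indiana Univ. Math. J.} 37 (1988), 301--324.

\bibitem{Mo} F. Morgan, In polytopes, small balls about some vertex minimize perimeter, \emph{J. Geom. Anal.} 17 (2007), 97--106.

\bibitem{PT21} F. Pacella and G. Tralli, Isoperimetric cones and minimal solutions of partial overdetermined problems, \emph{Publ. Mat.} 65 (2021), 61--81.

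\bibitem{T} G. Talenti, Elliptic equations and rearrangements, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} 3 (1976), 697--718.

\bibitem{W} H.~F. Weinberger, Remark on the preceding paper of Serrin, \emph{Arch. Rational Mech. Anal.} 43 (1971), 319--320.

\end{thebibliography}

\end{document}
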